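# Affine Stanley symmetric functions are symmetric: a proof by deleting fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Lam's theorem that affine Stanley symmetric functions are symmetric. After a shift, a cyclically decreasing permutation moves no integer to the left. A fixed point of a product of two such maps is therefore fixed by both, and can be deleted. Once the fixed points are gone, a shortest factorization just cuts some intervals in two, and the symmetry is evident. The same method treats affine stable Grothendieck polynomials.

## 1. The theorem

For $n\ge 1$, let $\tilde S_n$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(j+n)=w(j)+n$ and $\sum_{j=1}^n (w(j)-j)=0$. The group $\tilde S_1$ is trivial. For $n\ge2$, the group is generated by the involutions $s_i$, $i\in\mathbb Z/n$, where $s_i$ exchanges $j$ and $j+1$ for all $j\equiv i$. Write $\ell(w)$ for the length of a shortest (*reduced*) word for $w$.

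We identify subsets of $\mathbb Z/n$ with $n$-periodic subsets of $\mathbb Z$. The symbol $|A|$ always counts residues. A proper subset $A\subsetneq\mathbb Z/n$ is a disjoint union of *runs*, that is, maximal cyclic intervals $\{a,a+1,\dots,b\}$.

A word in the alphabet $\mathbb Z/n$ is *cyclically decreasing* if its letters are distinct and $i+1$ precedes $i$ whenever both occur. Its set of letters $A$ is then proper. The cyclically decreasing words on $A$ are the shuffles of the words $b\,(b-1)\cdots a$, one for each run. Generators from different runs commute, so all these words have the same product $s_A\in\tilde S_n$. We put $s_\emptyset=1$.

For $n\ge3$, the *affine nilCoxeter algebra* has generators $u_i$, $i\in\mathbb Z/n$, and a basis $\{u_w : w\in\tilde S_n\}$. A product $u_{i_1}\cdots u_{i_l}$ equals $u_w$ if $i_1\cdots i_l$ is a reduced word for $w$, and is zero if the word is not reduced. Define $u_A$ in the same way as $s_A$, and set
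$$
\mathbf h_k=\sum_{|A|=k}u_A\qquad(0\le k\le n-1).
$$
The *affine Stanley symmetric function* $\tilde F_w$ is the power series in which the coefficient of $x_1^{a_1}\cdots x_t^{a_t}$ is the coefficient of $u_w$ in $\mathbf h_{a_t}\cdots\mathbf h_{a_1}$. Only exponents $a_i\le n-1$ occur.

**Theorem 1** (Lam [L06]). *Let $n\ge 3$. The elements $\mathbf h_0,\dots,\mathbf h_{n-1}$ commute. For every $w\in\tilde S_n$, the series $\tilde F_w$ is a symmetric function, and it lies in the span of the $m_\lambda$ with $\lambda_1\le n-1$.*

### Previous proofs

For the finite symmetric group, symmetry is due to Stanley [S]. Fomin and Stanley [FS] gave a short proof using the product $(1+xu_{n-1})\cdots(1+xu_1)$; see also [FG]. That argument depends on the linear order of the generators. In the affine case the following approaches are known.

- Lam's original proof [L06] is a bijection on reduced two-factor factorizations. It classifies runs as inner or outer, divides the circle into critical intervals, and applies a removal algorithm to each. One then checks, for two forms of output, that the product is preserved and that the map is invertible.
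- Lam's second proof [L08, L10] uses the affine nilHecke ring and the commutativity of Peterson's subalgebra.
- Morse and Schilling [MS] construct crystal operators on two-factor affine factorizations by pairing letters of the two factors. Once the operators are shown to preserve the product and to be mutually inverse, reflecting the crystal strings gives the symmetry.
- Fan, Guo, Su and Xiong [FGSX] construct symmetric functions from periodic pipe dreams, whose lowest-degree terms recover affine Stanley polynomials. The standard route to symmetry in such models is the transfer-matrix argument, which requires an invertible $R$-matrix and the Yang–Baxter equation.

### What is new

The contribution is the proof in Section 2, which to my knowledge is new. It lets $n$ decrease, and in this way reduces the two-factor problem to the case where $w$ is itself cyclically decreasing.

The proof needs no braid move, pairing algorithm, $R$-matrix or auxiliary algebra, and it does not use the finite case. It also never tests a word for reducedness: we allow all factorizations and keep the shortest ones. The only property of length used is that every word for $w$ has at least $\ell(w)$ letters.

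Two ideas are borrowed. Shifting an affine permutation so that nothing moves left is the juggling viewpoint of Knutson, Lam and Speyer [KLS]. Setting aside a forced part and reflecting what remains goes back to Bender and Knuth [BK]; a version for finite pipe dreams is in [KM]. The proof yields a product formula, of a shape familiar from the classes of rank two positroid varieties (compare [L16, §10]).

## 2. The proof

A *factorization* of $w\in\tilde S_n$ is a pair $(A,B)$ of proper subsets of $\mathbb Z/n$ with $s_As_B=w$. It need not be reduced. Call it *minimal* if $|A|+|B|$ is least among the factorizations of $w$. Put
$$
M_w(x,y)=\sum_{(A,B)\text{ minimal}}x^{|A|}y^{|B|},
\qquad
h_r(x,y)=x^r+x^{r-1}y+\dots+y^r .
$$

**Proposition 2.** *Let $n\ge1$, and suppose that $w\in\tilde S_n$ has a factorization. Then $M_w(x,y)$ is a power of $xy$ times a product of polynomials $h_r(x,y)$. In particular, it is symmetric in $x$ and $y$.*

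**Proof.** The product $s_b\cdots s_a$ along a run sends $j+1$ to $j$ for $a\le j\le b$, and sends $a$ to $b+1$. So the shifted map $c_A(j):=s_A(j+1)$ is given by
$$
c_A(j)=\begin{cases} j & \text{if } j\in A,\\ \text{the next integer after $j$ that is not in $A$} & \text{if } j\notin A.\end{cases}
\tag{1}
$$
Put $f(j)=w(j+2)$. Since $s_B(j+2)=c_B(j+1)=c_{B-1}(j)+1$, we have
$$
w=s_As_B\iff f=c_A\,c_{B-1}.
\tag{2}
$$
Let $E$ be the set of fixed points of $f$; it depends only on $w$. Neither $c_A$ nor $c_{B-1}$ decreases any integer, so their product fixes $j$ exactly when both do. Hence
$$
E=A\cap(B-1)\quad\text{for every factorization $(A,B)$ of $w$.}
\tag{3}
$$

*Step 1: the case $E=\emptyset$.* By (3), every factorization has the following property:
$$
\text{there is no $i$ with $i\in A$ and $i+1\in B$.}
\tag{$*$}
$$
Let $(A,B)$ be minimal. If $i\in A\cap B$, then $(*)$ gives $i-1\notin A$ and $i+1\notin B$. We can then write $s_A$ with $s_i$ last and $s_B$ with $s_i$ first. Cancelling gives the smaller factorization $(A\setminus\{i\},B\setminus\{i\})$, a contradiction.

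So $A$ and $B$ are disjoint, and by $(*)$ the concatenation of their words is cyclically decreasing. Thus $w=s_C$ with $C=A\sqcup B$. By (1) we have $C=\{j: w(j+1)=j\}$, so $C$ depends only on $w$. Conversely, every splitting $C=A\sqcup B$ that satisfies $(*)$ is a factorization of $s_C$. It has the same total size $|C|$, so it is minimal.

Such a splitting cuts each run of $C$ independently in two, giving the lower piece to $B$ and the upper piece to $A$. Either piece may be empty. Therefore
$$
M_w(x,y)=\prod_{R\text{ a run of }C}h_{|R|}(x,y).
$$

*Step 2: deleting $E$.* In general, let $m=|E|$ and $n'=n-m$. By (3), $n'\ge1$. Renumber the integers outside $E$ by an increasing bijection $p:\mathbb Z\to\mathbb Z\setminus E$, so that $p(j+n')=p(j)+n$.

The map $X\mapsto X'=p^{-1}(X)$ is a bijection from the proper subsets of $\mathbb Z/n$ containing $E$ to the proper subsets of $\mathbb Z/n'$, and $|X'|=|X|-m$. Description (1) refers only to the order of the integers, so $p^{-1}c_Xp=c_{X'}$.

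Put $f'=p^{-1}fp$. If $A$ and $D$ are proper subsets containing $E$, then $f$, $c_A$ and $c_D$ all fix $E$ pointwise. Hence
$$
f=c_Ac_D\iff f'=c_{A'}c_{D'}.
$$
Define $w'$ by $w'(j+2)=f'(j)$. By (2) and (3), the map $(A,D+1)\mapsto(A',D'+1)$ is a bijection from the factorizations of $w$ to those of $w'$. In particular, $w'\in\tilde S_{n'}$. This bijection lowers the size of each set by $m$, so
$$
M_w(x,y)=(xy)^m\,M_{w'}(x,y).
$$
Since $f'$ has no fixed points, Step 1 applies to $w'$. ∎

**Proof of Theorem 1.** The coefficient of $u_w$ in $\sum_{a,b}x^ay^b\,\mathbf h_a\mathbf h_b$ is the sum of $x^{|A|}y^{|B|}$ over the factorizations of $w$ with $|A|+|B|=\ell(w)$. Every factorization has $|A|+|B|\ge\ell(w)$, so this sum is either $0$ or $M_w(x,y)$. In both cases it is symmetric in $x$ and $y$. Thus $\mathbf h_a\mathbf h_b=\mathbf h_b\mathbf h_a$.

It follows that the coefficients of $\tilde F_w$ are unchanged when the exponents are permuted. By definition, $\tilde F_w$ is homogeneous of degree $\ell(w)$ and all its exponents are at most $n-1$. ∎

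This completes the proof of the main theorem. The remaining sections are supplements.

## 3. A formula and an example

With the notation above, whenever the two-variable polynomial $\tilde F_w(x,y)$ is nonzero, we have shown that
$$
\tilde F_w(x,y)=(xy)^{m}\prod_R h_{|R|}(x,y),
\tag{4}
$$
where $R$ ranges over the runs of $\{j\in\mathbb Z/n' : f(p(j-1))=p(j)\}$. The proof also gives an involution on minimal factorizations that exchanges $|A|$ and $|B|$. Delete $E$, exchange the sizes of the two pieces of each run, and restore $E$.

**Example.** Take $n=5$ and $[w(1),\dots,w(5)]=[-1,2,1,3,10]$. This element has length $6$ and involves all five generators. The map $f$ sends $0,1,2,3,4$ to $2,1,3,10,4$, so $E=\{1,4\}$. Choose $p$ with $p(0)=0$, $p(1)=2$ and $p(2)=3$. Then $w'=s_2s_1\in\tilde S_3$, and the minimal factorizations correspond as follows.

| Factorization of $w'$ | Factorization of $w$ | Weight for $w$ |
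|---|---|---|
| $(s_2s_1)(1)$ | $(s_4s_3s_2s_1)(s_2s_0)$ | $x^4y^2$ |
| $(s_2)(s_1)$ | $(s_4s_3s_1)(s_2s_1s_0)$ | $x^3y^3$ |
| $(1)(s_2s_1)$ | $(s_4s_1)(s_3s_2s_1s_0)$ | $x^2y^4$ |

Thus $\tilde F_w(x,y)=(xy)^2h_2(x,y)$.

## 4. Affine stable Grothendieck polynomials

Lam [L06] also proves the analogue of Theorem 1 in the $0$-Hecke algebra, by a more delicate version of his bijection. Our two steps cover this case too.

We use the standard description of this algebra, valid for all $n\ge2$. It has generators $\pi_i=\pi_i^2$ and a basis $\{\pi_w\}$, where $\pi_w$ is the product along any reduced word for $w$. The multiplication rule is
$$
\pi_i\pi_w=\begin{cases}\pi_{s_iw}&\text{if } w^{-1}(i)<w^{-1}(i+1),\\ \pi_w&\text{otherwise.}\end{cases}
$$
For $n=1$ the algebra consists of the scalars. Define $\pi_A$ in the same way as $s_A$. A word with distinct letters is reduced, so $\pi_A=\pi_{s_A}$.

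**Proposition 3.** *For $w\in\tilde S_n$, the sum of $x^{|A|}y^{|B|}$ over all pairs of proper subsets with $\pi_A\pi_B=\pi_w$ is either zero or*
$$
(xy)^m\prod_R\bigl(h_{|R|}(x,y)+xy\,h_{|R|-1}(x,y)\bigr),
$$
*with $m$ and the runs $R$ as in (4). Hence the elements $\sum_{|A|=k}\pi_A$, for $0\le k\le n-1$, commute. The affine stable Grothendieck polynomials, which are defined from these elements as $\tilde F_w$ is from the $\mathbf h_k$, are therefore symmetric.*

**Proof.** Picture a periodic bijection $g$ as an arrangement of tokens, with token $t$ on site $g(t)$. Then $\pi_i$ compares the tokens on sites $j$ and $j+1$, for each $j\equiv i$, and puts the larger on the left.

Let $T_A$ be the operation that moves every token one site to the right and then applies $\pi_A$. Following the comparisons along each run gives the analogue of (1). A carrier holding one token passes over the sites from left to right. At a site outside $A$, it exchanges its token for the one there. At a site in $A$, it exchanges only if it holds the larger token. This description needs no starting point, since the carrier leaves each site outside $A$ holding that site's old token.

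Comparisons depend only on the relative order of the tokens. So, as in (2), we have $\pi_A\pi_B=\pi_w$ if and only if $T_AT_{B-1}$ takes the identity arrangement to $f$, where $f(j)=w(j+2)$.

Now apply any $T_AT_D$ to the identity arrangement. The carrier never moves a token to the left, so in both passes it reaches site $j$ holding a token smaller than $j$. Consequently no exchange occurs at a site $j\in A\cap D$, while every token $j\notin A\cap D$ moves strictly to the right. This proves (3) for the solutions of $\pi_A\pi_B=\pi_w$. It also shows that, for any $A,D\supseteq E$, deleting the sites and tokens in $E$ does not affect the other tokens. The bijection of Step 2 therefore applies. It extracts the factor $(xy)^m$ and reduces us to the case $E=\emptyset$, in which every solution satisfies $(*)$.

For any pair satisfying $(*)$, a common letter $i$ can be written last in $\pi_A$ and first in $\pi_B$. Since $\pi_i^2=\pi_i$, it can be dropped from $B$. Repeating this shows that $A\cup B$ is proper and that $\pi_A\pi_B=\pi_{A\cup B}$.

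So if a solution exists, then $w=s_C$ for a unique $C$, and the solutions are exactly the pairs with $A\cup B=C$ that satisfy $(*)$. In each run of $C$, such a pair consists of a lower piece for $B$ and an upper piece for $A$, which cover the run and overlap in at most one element. For a run of size $r$, the disjoint choices contribute $h_r(x,y)$ and the overlapping choices contribute $xy\,h_{r-1}(x,y)$. ∎
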